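\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{q}[thm]{Question}
\numberwithin{equation}{section}

\def\P{\mathbb{P}}
\def\F{\mathbb{F}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\newcommand{\Hp}{\widehat{H}^{+}}
\newcommand{\Hm}{\widehat{H}^{-}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Quad}{Quad}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}

\title{Smith theory and the integral cohomology of O'Grady's sixfold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that hyperk\"ahler manifolds of O'Grady's six-dimensional deformation type have torsion-free integral cohomology.

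Mongardi, Rapagnetta and Sacc\`a described one such manifold birationally as the quotient of a sixfold of $K3^{[3]}$-type by an involution, so the problem is concentrated at the prime $2$. We reduce it to a statement about restriction to the fixed locus in degrees at most $4$, and we prove this statement by means of the Barnes--Wall lattice.
\end{abstract}

\maketitle

\section{Introduction}

The known compact hyperk\"ahler manifolds are deformations of Hilbert schemes of points on K3 surfaces, of generalized Kummer varieties, or of O'Grady's two examples in dimensions $6$ and $10$. Their Betti numbers have all been computed, but much less is known about torsion in their cohomology. Markman \cite{MarkInt} showed that there is none for manifolds of $K3^{[n]}$-type, and Kapfer--Menet \cite{KM} treated the generalized Kummer fourfold. To our knowledge, the question has remained open for both of O'Grady's examples.

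\subsection{O'Grady's sixfold}
A hyperk\"ahler manifold is of \emph{OG6-type} if it is deformation equivalent to the sixfold constructed in \cite{OG}. O'Grady proved that it is simply connected with $b_2=8$, Rapagnetta \cite{Rap} determined its Beauville--Bogomolov lattice and its Euler characteristic, and Mongardi--Rapagnetta--Sacc\`a \cite{MRS} computed its Hodge numbers. We determine its integral cohomology groups.

\begin{thm}\label{main}
Let $X$ be a hyperk\"ahler manifold of OG6-type. Then $H^*(X,\Z)$ is torsion-free. Thus $H^i(X,\Z)=0$ for odd $i$, and for $i=0,2,\dots,12$ the group $H^i(X,\Z)$ is free of rank
\[1,\ 8,\ 199,\ 1504,\ 199,\ 8,\ 1,\]
respectively.
\end{thm}

\begin{cor}\label{cor}
Let $X$ be a hyperk\"ahler manifold of OG6-type.

(1) We have $K^0_{\mathrm{top}}(X)\simeq\Z^{1920}$ and $K^1_{\mathrm{top}}(X)=0$.

(2) The map $MU^*(X)\otimes_{MU^*}\Z\to H^*(X,\Z)$ is an isomorphism.

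(3) If $X$ is projective of Picard number $\rho$, then $\Br(X)\simeq(\Q/\Z)^{8-\rho}$.
\end{cor}

\subsection{Restriction to the fixed locus}
By \cite{MRS}, a blow-up of a variety of OG6-type has a branched double cover which is an iterated blow-up of a sixfold $Y$ of $K3^{[3]}$-type. Together with Markman's theorem, this excludes odd torsion. It does not exclude $2$-torsion, which can appear when one divides by an involution.

The fixed locus of the involution is a Kummer fourfold $\Delta$. We show that there is no $2$-torsion provided that, in degrees $\leq 4$, an invariant class modulo $2$ which vanishes on $\Delta$ is a norm; see Proposition \ref{criterion}. The difficult case is degree $4$. There we prove that the invariant classes modulo norms form an $\F_2$-vector space of dimension $43$. Planes in the exceptional divisors of $\Delta$ detect $37$ of these dimensions. The remaining $6$ are detected by Kummer surfaces, on which the square of every degree $2$ class is even by Wu's formula. This last step rests on a congruence modulo $4$ in the Barnes--Wall lattice.

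Smith theory was applied to hyperk\"ahler manifolds by Boissi\`ere, Nieper-Wi{\ss}kirchen and Sarti \cite{BNS}, and to the integral cohomology of quotients by Menet \cite{Menet}. Our arguments belong to this circle of ideas. They depend on the double cover, and so they do not answer the following question.

\begin{q}
Is the integral cohomology of O'Grady's tenfold torsion-free?
\end{q}

Section \ref{sec-covers} contains the topological criterion and two facts on Kummer fourfolds. In Section \ref{sec-mrs} we recall the construction of \cite{MRS} and find the action of the involution on $H^2(Y,\Z)$. Sections \ref{sec-two} and \ref{sec-four} verify the criterion in degrees $2$ and $4$. Theorem \ref{main} and Corollary \ref{cor} are proved in Section \ref{sec-proof}.

\subsection{Notation}
Varieties are complex, and cohomology has integer coefficients unless others are indicated. We write $U$ for the hyperbolic plane, $L^*$ for the dual of a lattice $L$, and $L(n)$ for $L$ with its form multiplied by $n$. Symmetric powers are quotients of tensor powers.

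Let $G=\{1,g\}$. For a $G$-module $L$ we set
\[L^{\pm}=\{x\in L: gx=\pm x\},\qquad \widehat{H}^{\pm}(L)=L^{\pm}/(1\pm g)L.\]
These are the Tate cohomology groups, so a short exact sequence of $G$-modules gives an exact hexagon. Elements of $(1+g)L$ are called \emph{norms}. If $L$ is free of finite rank over $\Z$, then $L\simeq\Z^a\oplus\Z_-^b\oplus\Z[G]^c$, where $\Z_-$ is the sign representation and
\[a=\dim\Hp(L),\qquad b=\dim\Hm(L),\qquad 2^c=[L:L^+\oplus L^-].\]
In particular, if $\Hm(L)=0$ then $\Hp(L)=\Hp(L/2L)$.

\section{Double covers and Kummer fourfolds}\label{sec-covers}

\subsection{A vanishing criterion}
Let $M$ be a compact complex manifold with a holomorphic action of $G$, whose fixed locus $\Delta$ is connected of codimension $2$. Let $W$ be the blow-up of $M$ along $\Delta$. The quotient $N=W/G$ is a complex manifold. Norms restrict to zero in $H^*(\Delta,\F_2)$, so restriction induces maps
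\[r^i\colon\Hp(H^i(M,\F_2))\to H^i(\Delta,\F_2).\]

\begin{prop}\label{criterion}
Suppose that $H^*(M,\F_2)$ and $H^*(\Delta,\F_2)$ vanish in odd degrees, and that $r^{2k}$ is injective for $0\leq k\leq m$. Then $H^{2k+1}(N,\F_2)=0$ for $0\leq k\leq m$.
\end{prop}

\begin{proof}
In this proof the coefficients are $\F_2$. The fixed locus of $G$ on $W$ is the exceptional divisor $D$, a $\P^1$-bundle over $\Delta$. Let $\zeta$ be the first Chern class of its normal bundle. Restriction to $D$ has the form
\[H^{2k}(M)\oplus H^{2k-2}(\Delta)\to H^{2k}(\Delta)\oplus\zeta H^{2k-2}(\Delta),\qquad (x,a)\mapsto x|_\Delta+\zeta a,\]
and the decomposition of $H^{2k}(W)$ on the left is $G$-equivariant. Therefore, for $k\leq m$, an invariant class in $H^{2k}(W)$ which vanishes on $D$ is a norm. Moreover, $W$ and $D$ have no odd cohomology.

Let $\pi\colon W\to N$ be the quotient map, and let $i\colon D\to N$ and $j\colon N\setminus D\to N$ be the inclusions. The exact sequence $0\to\F_2\to\pi_*\F_2\to j_!\F_2\to0$ gives the Smith sequence
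\[H^{2k-1}(N,D)\to H^{2k}(N)\xrightarrow{\pi^*}H^{2k}(W)\xrightarrow{t}H^{2k}(N,D)\to H^{2k+1}(N)\to0.\]
The composition of $t$ with $H^{2k}(N,D)\to H^{2k}(N)$ is $\pi_*$, and $\pi^*\pi_*=1+g$. We argue by induction on $k$, so we may assume that $H^{2k-1}(N)=0$. We must show that $t$ is surjective.

The map $H^{2k-2}(D)\to H^{2k-1}(N,D)$ is surjective, hence $\ker\pi^*$ is the image of the composition $H^{2k-2}(D)\to H^{2k-1}(N,D)\to H^{2k}(N)$. This composition is induced by an element of $\operatorname{Ext}^2(i_*\F_2,\F_2)=H^2_D(N)=\F_2$, so it is either zero or the Gysin map $i_*$. Since $i$ factors through $W$, we obtain $\ker\pi^*\subset\operatorname{im}\pi_*$.

Now let $y\in H^{2k}(N,D)$, with image $\bar y\in H^{2k}(N)$. The class $\pi^*\bar y$ is invariant and vanishes on $D$, so $\pi^*\bar y=\pi^*\pi_*z$ for some $z$. By the previous paragraph, $\bar y=\pi_*z'$ for some $z'$. As $H^{2k-1}(D)=0$, the map $y\mapsto\bar y$ is injective. Thus $y=t(z')$.
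\end{proof}

\subsection{Kummer fourfolds}\label{subsec-kummer}
Let $B$ be a complex torus of dimension $4$. From now on $\Delta$ denotes its Kummer fourfold, that is, the quotient by $\pm1$ of the blow-up of $B$ along $B[2]$. By Spanier \cite{Spanier}, $H^*(\Delta)$ is torsion-free and vanishes in odd degrees, and $b_2(\Delta)=28+256$.

For $p\in B[2]$, let $E_p\simeq\P^3$ be the corresponding exceptional divisor. Its normal bundle is $\mathcal{O}(-2)$. If $\Pi_p\in H^4(\Delta)$ is the class of a plane in $E_p$, then
\[E_p^2=-2\Pi_p,\qquad \Pi_p^2=-2.\]
We view $B[2]$ as an affine space over $\F_2$. Let $\Aff$ and $\Quad$ be the spaces of functions $B[2]\to\F_2$ of degree $\leq1$ and $\leq2$. They have dimensions $9$ and $37$. A \emph{flat} is an affine subspace of $B[2]$ of dimension $4$.

\begin{lem}\label{kummer}
(1) If $\sum_pn_pE_p=0$ in $H^2(\Delta,\F_2)$, then $(n_p)\in\Aff$.

(2) For every flat $F$ there is a class $S_F\in H_4(\Delta)$ with the following properties. The number $\Pi_p\cdot S_F$ is $1$ for $p\in F$ and $0$ otherwise, and $x^2\cdot S_F$ is even for all $x\in H^2(\Delta)$.
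\end{lem}

\begin{proof}
(1) By the Gysin sequence, the $n_p$ are the values on the meridians of the $E_p$ of a homomorphism $\pi_1(\Delta\setminus\bigcup E_p)\to\F_2$. This fundamental group is $H_1(B)\rtimes\{\pm1\}$, and the meridian at $p=\lambda/2$ is conjugate to $(\lambda,-1)$. Hence $n_p$ is an affine function of $p$.

(2) There is a real subtorus of dimension $4$, a translate $T$ of which satisfies $T\cap B[2]=F$. The complex structures on $H_1(B,\mathbb{R})$ with the given orientation form a connected space, and the classes $\Pi_p$ are locally constant in the corresponding family of Kummer fourfolds. We may therefore assume that $T$ is complex. The strict transform $S_F$ of $T/\pm1$ is then a Kummer K3 surface, which meets $E_p$ transversally along a line if $p\in F$. Since $w_2(S_F)=0$, its intersection form is even by Wu's formula.
\end{proof}

\section{The involution of Mongardi, Rapagnetta and Sacc\`a}\label{sec-mrs}

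\subsection{The construction}
Let $A$ be a general principally polarized abelian surface and $B=A\times A^\vee$. Let $K$ be the singular Albanese fiber of the moduli space of sheaves on $A$ considered in \cite{MRS}, and let $X\to K$ be its symplectic resolution, with irreducible exceptional divisor $\Sigma$. The variety $X$ is of OG6-type.

\begin{thm}[{\cite[Theorem 1.1 and \S\S3--5]{MRS}}]\label{mrs}
There exist a smooth projective sixfold $M$ with an involution $\tau$, and a $\tau$-invariant morphism $M\to K$ which is an \'etale double cover over the smooth locus of $K$, with the following properties.

(1) The variety $M$ is the blow-up of a projective hyperk\"ahler manifold $Y$ of $K3^{[3]}$-type along $256$ disjoint subvarieties $P_p\simeq\P^3$, indexed by $p\in B[2]$. The exceptional divisors $I_p$ map to points of $K$.

(2) Each $I_p$ is an incidence divisor in $\P^3\times\P^3$, with normal bundle $\mathcal{O}(-1,-1)$. The map $I_p\to P_p$ is the first projection, and $\tau$ exchanges the two factors.

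(3) The fixed locus of $\tau$ is the Kummer fourfold $\Delta$ of $B$. It meets $I_p$ transversally along the diagonal, which is the divisor $E_p$ of $\Delta$. The inverse image of the singular locus of $K$ is $\Delta\cup\bigcup I_p$.

(4) The quotient $N=(\operatorname{Bl}_\Delta M)/\tau$ is the blow-up of $X$ along $256$ disjoint smooth quadric threefolds.

Moreover, $b_2(X)=8$, $b_4(X)=199$, $b_6(X)=1504$, and the odd Betti numbers of $X$ vanish.
\end{thm}

The cohomology of $Y$ is torsion-free and vanishes in odd degrees \cite{MarkInt}, so the same holds for $M$. We have $b_2(Y)=23$ and $b_4(Y)=299$. We regard $H^*(Y)$ as a subring of $H^*(M)$.

For $i\leq4$ we have $H^i(Y)=H^i(Y\setminus\bigcup P_p)=H^i(M\setminus\bigcup I_p)$. Thus $\tau$ induces an involution $g$ of $H^i(Y)$. Let $V=H^2(Y)$, with its Beauville--Bogomolov form $(\ ,\ )$. The Gysin sequences give exact sequences of $G$-modules
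\begin{gather}
0\to\textstyle\bigoplus_p\Z I_p\to H^2(M)\to V\to0,\label{seq2}\\
0\to\textstyle\bigoplus_pH^2(I_p)\to H^4(M)\to H^4(Y)\to0.\label{seq4}
\end{gather}
The two hyperplane classes $h_1,h_2$ form a basis of $H^2(I_p)$, so $H^2(I_p)\simeq\Z[G]$.

Let $\ell_p\in H_2(Y)=V^*$ be the class of a line in $P_p$, and put $d_p(x)=(x,\ell_p)$. For $x\in V$ we have $x|_{I_p}=d_p(x)h_1$. The difference $\tau^*x-gx$ is a combination of the $I_p$. Restricting it to $I_p$, we find
\begin{equation}\label{tau}
\tau^*x=gx-\sum_pd_p(x)I_p,\qquad g\ell_p=-\ell_p.
\end{equation}

Computing $b_2(N)$ and $b_4(N)$ from the two descriptions in Theorem \ref{mrs}(4) gives
\[8+256=\rk V^++256+1,\qquad 199+512=\rk H^4(Y)^++256+284.\]
Therefore
\begin{equation}\label{ranks}
\rk V^+=7,\qquad \rk H^4(Y)^+=171.
\end{equation}

We will use the following theorem of Harvey, Hassett and Tschinkel \cite[Theorem 1.1]{HHT}, which holds for any $\P^3$ in a manifold of $K3^{[3]}$-type:
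\begin{equation}\label{hht}
(\ell_p,\ell_p)=-3,\qquad 2\ell_p\in V,\qquad 48[P_p]=(2\ell_p)^3+2\ell_p\,c_2(Y).
\end{equation}
As $V$ is even, each $\ell_p$ represents the element of order $2$ of $V^*/V\simeq\Z/4$.

\subsection{The action on the second cohomology}

\begin{lem}\label{invariant}
We have $V^+\simeq U(2)^3\oplus\langle-4\rangle$, and $H^{2,0}(Y)\subset V^+\otimes\mathbb{C}$.
\end{lem}

\begin{proof}
By \cite{Rap,PR1,PR2}, there is an orthogonal decomposition $H^2(X)=H^2(K)\oplus\Z\epsilon$, where $2\epsilon=[\Sigma]$ and $H^2(K)\simeq U^3\oplus\langle-2\rangle$. Let $K^\circ=X\setminus\Sigma$ be the smooth locus of $K$. The morphism $M\to K$ factors through $Y$, and the inverse image $Y^\circ\subset Y$ of $K^\circ$ has complement of codimension $2$. Hence $H^1(Y^\circ)=0$ and $H^2(Y^\circ)=V$.

Since $H^3(G,\Z)=0$, the Hochschild--Serre spectral sequence shows that $H^2(K^\circ)\to V^+$ is surjective with finite kernel. The image of $H^2(X)\to H^2(K^\circ)$ has rank $7$, so its cokernel is finite by (\ref{ranks}). This cokernel embeds in the torsion-free group $H^1(\Sigma_{\mathrm{reg}})$, so it is zero. As $\epsilon$ is torsion on $K^\circ$, pull-back along $Y\to K$ is an isomorphism $H^2(K)\to V^+$.

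The Fujiki relations read $\int_Xx^6=60(x,x)^3$ by \cite{Rap}, and $\int_Yx^6=15(x,x)^3$. Since $Y\to K$ has degree $2$, the isomorphism doubles the form. The last assertion holds because $H^2(K,\mathbb{C})$ contains $H^{2,0}(X)$.
\end{proof}

Set $\Lambda=V^-$. By Lemma \ref{invariant}, it is negative definite of rank $16$ and consists of classes of type $(1,1)$. The $\ell_p$ lie in $\Lambda^*$ and are congruent to each other modulo $\Lambda$. Let $\bar\ell\in\Lambda^*/\Lambda$ be their common class, and let
\[\Lambda'=\{\lambda\in\Lambda^*:(\lambda,\ell_p)\in\Z\}.\]
This subgroup does not depend on $p$, and it has index $2$ in $\Lambda^*$.

Write $V=v^\perp\subset\wt V$, where $\wt V$ is the Mukai lattice of a K3 surface and $v$ is primitive with $(v,v)=4$. Recall that $\wt V$ is even and unimodular of rank $24$.

\begin{lem}\label{modules}
(1) The involution $g$ extends to an isometry of $\wt V$ which fixes $v$, and $\wt V^+\simeq U(2)^4$.

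(2) As $G$-modules, $\wt V\simeq\Z[G]^8\oplus\Z_-^8$ and $V\simeq\Z[G]^7\oplus\Z_-^9$.

(3) The orthogonal projection $V\to\Lambda^*$ has image $\Lambda'$.
\end{lem}

\begin{proof}
(1) Since $g$ acts as $\pm1$ on $V^*/V$, it extends to $\wt V$ with $gv=\pm v$. The eigenlattices of an involution of a unimodular lattice have discriminant groups killed by $2$. This fails for $V^+$, so $gv=v$. For the same reason, the index of $V^+\oplus\Z v$ in $\wt V^+$, which divides $4$, is not $1$.

If the index were $4$, there would be $x\in\wt V^+$ with $(x,v)=1$. But $\ell_p+v/2\in\wt V$, and $(x,\ell_p+v/2)=1/2$ by (\ref{tau}), a contradiction. So the index is $2$, and the discriminant group of $\wt V^+$ is $(\Z/2)^8$. As $\wt V^+$ has rank $8$, it is of the form $L(2)$ with $L$ unimodular. Now $L$ contains $U^3\oplus\langle-2\rangle\oplus\langle2\rangle$ with index $2$, which forces $L\simeq U^4$.

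(2) By (1), $\Lambda=\wt V^-$ has determinant $2^8$. Comparing determinants gives $[\wt V:\wt V^+\oplus\Lambda]=2^8$ and $[V:V^+\oplus\Lambda]=2^7$. These indices and the ranks determine the modules.

(3) The image is contained in $\Lambda'$, and both groups contain $\Lambda$ with index $2^7$.
\end{proof}

\section{The Barnes--Wall lattice and classes of degree 2}\label{sec-two}

Let $(e_t)$, $t\in\F_2^4$, be the standard basis of $\Z^{16}$. The Barnes--Wall lattice is
\[BW=\Big\{x\in\Z^{16}: t\mapsto x_t\bmod2\text{ is affine},\ \sum_tx_t\equiv0\bmod4\Big\},\]
with the form $\frac12\sum_tx_tx'_t$. We need two facts about it.
\begin{itemize}
\item[(a)] It is the only even positive definite lattice $L$ of rank $16$ with no vector of square $2$ such that $L^*/L\simeq(\Z/2)^8$ and all squares in $L^*$ are integers \cite{SV}.
\item[(b)] Its isometry group is $2^{1+8}.\Omega_8^+(2)$, and it acts on $BW^*/BW$, equipped with the quadratic form $(x,x)\bmod2$, as $\Omega^+_8(2)$; see \cite[Chapter 4, \S10]{CS} and \cite{Griess}. Here $\Omega_8^+(2)$ is the simple subgroup of index $2$ of the orthogonal group.
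\end{itemize}

Let $q\colon\F_2^4\to\{0,1\}$ be the function $q(y)=y_1y_2+y_3y_4\bmod 2$. Its support has $6$ elements and meets every affine hyperplane in $2$ or $4$ points. Two distinct translates of the support meet in exactly $2$ points. For $y,\xi\in\F_2^4$ define
\[m_{y,\xi}=\sum_t(-1)^{\xi\cdot t}q(t+y)\,e_t.\]
These $256$ vectors of $BW^*$ have square $3$, are distinct up to sign, and are congruent modulo $BW$. Any vector of square $3$ in their coset reduces modulo $2$ to $q$ plus an affine function. Such a function has support of size $6$ or $10$, and in the first case it is a translate of $q$. So the vector has entries $\pm1$ on a translate of the support of $q$ and $0$ elsewhere, with an even number of minus signs. There are $16\cdot32$ such vectors. Hence the $\pm m_{y,\xi}$ are all the vectors of square $3$ in their coset.

We do not claim that the identification of $\Lambda$ in the next proposition is new. What matters for us is the position of the $\ell_p$.

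\begin{prop}\label{coordinates}
There exist an isometry $\Lambda\simeq BW(-1)$ and a bijection $p\mapsto(y,\xi)$ from $B[2]$ to $\F_2^4\times\F_2^4$ under which $\ell_p=\pm m_{y,\xi}$.
\end{prop}

\begin{proof}
Suppose that $\alpha\in\Lambda$ has square $-2$. Since $\alpha$ is of type $(1,1)$, a nonzero multiple of $\alpha$ is effective by \cite{MarkPrime}. As $g$ is induced by a birational map which is an isomorphism in codimension $1$, it preserves effective classes. This contradicts $g\alpha=-\alpha$. By Lemma \ref{modules}(1), the discriminant form of $\Lambda(-1)$ is that of $U(2)^4$. Thus $\Lambda(-1)\simeq BW$ by (a).

The group $\Omega_8^+(2)$ is transitive on nonsingular vectors. By (b), we may assume that $\bar\ell$ is the class of $m_{0,0}$, and then each $\ell_p$ is one of the $\pm m_{y,\xi}$. If $\ell_p=\pm\ell_{p'}$, then $[P_p]=\pm[P_{p'}]$ by (\ref{hht}). Since $[P_p]^2=c_3(\Omega_{\P^3})=-4$, the subvarieties $P_p$ and $P_{p'}$ meet, so $p=p'$. This gives the bijection.
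\end{proof}

We fix these coordinates. For $\lambda\in\Lambda'$, let $\bar d(\lambda)$ be the function $p\mapsto d_p(\lambda)\bmod2$. We will only use the $\bar d(\lambda)$ and the products $d_p(\lambda)d_p(\lambda')$, so signs play no role, and we may compute with $d_p(\lambda)=\frac12\sum_t\lambda_t(m_{y,\xi})_t$.

\begin{lem}\label{code}
The map $\bar d$ induces an isomorphism $\Hm(V)\to\Aff$, and $(y,\xi)$ is a system of affine coordinates on $B[2]$.
\end{lem}

\begin{proof}
Let $\alpha\in\Lambda$. Restricting (\ref{tau}) to the fixed locus, we obtain
\begin{equation}\label{restrict}
\alpha|_\Delta=-\frac12\sum_pd_p(\alpha)E_p.
\end{equation}
Thus $\bar d(\alpha)\in\Aff$ by Lemma \ref{kummer}(1). Since $d_p(x-gx)=2d_p(x)$, the map $\bar d$ factors through $\Hm(V)$, which has dimension $9$ by Lemma \ref{modules}(2). It is therefore enough to show that $\bar d(\Lambda)$ contains all affine functions of $(y,\xi)$.

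The vector $\sum_te_t$ gives the constant function $1$. The vector $2e_0+2e_t$ gives $q(y)+q(y+t)$, so we get all affine functions of $y$. Now let $f$ be a nonzero linear form on $\F_2^4$ and $\alpha=\sum_{f(t)=1}e_t$. Then
\[d_p(\alpha)\equiv\frac12\sum_{f(t)=1}q(t+y)+\sum_tf(t)\,q(t+y)\,(\xi\cdot t)\pmod2.\]
The first term depends only on $f(y)$. Modulo $2$, the second term is the coefficient of $t_1t_2t_3t_4$ in the summand, namely $f_1\xi_2+f_2\xi_1+f_3\xi_4+f_4\xi_3$. Hence we also get all linear functions of $\xi$.
\end{proof}

\begin{prop}\label{degree2}
The map $r^2\colon\Hp(H^2(M,\F_2))\to H^2(\Delta,\F_2)$ is injective.
\end{prop}

\begin{proof}
By (\ref{tau}), the connecting map $\Hm(V)\to\bigoplus_p\F_2I_p$ of (\ref{seq2}) is $\bar d$. It is injective with image $\Aff$, and $\Hp(V)=0$. Therefore $\Hm(H^2(M))=0$, and the source of $r^2$ is $(\bigoplus_p\F_2I_p)/\Aff$. Since $I_p|_\Delta=E_p$, the assertion follows from Lemma \ref{kummer}(1).
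\end{proof}

\section{Classes of degree 4}\label{sec-four}

\subsection{The integral structure}
By parallel transport, identify $H^*(Y)$ with the cohomology of the Hilbert cube of a projective K3 surface, and $\wt V$ with the topological $K$-theory of the surface. The universal sheaf defines a homomorphism $x\mapsto\mathcal{E}_x$ from $\wt V$ to $K^0_{\mathrm{top}}(Y)$. We choose signs so that $\mathcal{E}_x$ has rank $r(x)=(x,v)$ and $c_1(\mathcal{E}_x)=x$ for $x\in V$. Set $\eta=c_1(\mathcal{E}_v)/4$ and write
\[\ch(\mathcal{E}_x)\exp(-\eta)=r(x)+\theta(x)+u(x)+\cdots,\]
where $\theta\colon\wt V\to V^*$ is the orthogonal projection and $u(x)\in H^4(Y,\Q)$. With $r=r(x)$, we have
\begin{equation}\label{c2}
c_2(\mathcal{E}_x)=\tfrac12\theta(x)^2+(r-1)\theta(x)\eta+\tbinom r2\eta^2-u(x).
\end{equation}
We use the following results.
\begin{itemize}
\item[(i)] The Chern classes of the $\mathcal{E}_x$ generate the ring $H^*(Y)$ \cite{MarkInt}.
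\item[(ii)] The map $u$ is equivariant for the Lie algebra $\mathfrak{so}(V_\Q)$, which kills $v$ and acts on $H^*(Y,\Q)$ through the Looijenga--Lunts--Verbitsky algebra \cite{MarkMon}.
\item[(iii)] The cup product embeds $\Sym^2V$ in $H^4(Y)$, and the quotient $Q$ is isomorphic to $\Z^{23}\oplus\Z/3$ \cite{Kapfer}.
\end{itemize}
It follows that $H^4(Y,\Q)=\Sym^2V_\Q\oplus u(V_\Q)$, with $u$ injective on $V_\Q$, and that $u(v)=\mu\omega$ for some $\mu\in\Q$. Here $\omega=\sum_ib_ib_i^*\in\Sym^2V_\Q$, where $(b_i)$ and $(b_i^*)$ are dual bases of $V_\Q$.

\begin{lem}\label{equivariant}
We have $g\,u(x)=u(gx)$ for all $x\in\wt V$.
\end{lem}

\begin{proof}
The birational involution of $Y$ is the Mukai flop along the $P_p$, followed by an isomorphism. It extends to a standard flop of a general one-parameter deformation of $Y$, which is an isomorphism away from the $P_p$; see \cite[Theorem 3.4]{Huy} and its proof. So $g$ extends to a graded ring automorphism of $H^*(Y,\Q)$.

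The Looijenga--Lunts--Verbitsky algebra is defined by the ring structure, so $g$ normalizes the action of $\mathfrak{so}(V_\Q)$. The representation $V_\Q$ does not occur in $\Sym^2V_\Q$. By Schur's lemma there is a sign $\varepsilon$ such that $g\,u(x)=\varepsilon\,u(gx)$ for $x\in V$. The invariant part of $\Sym^2V$ has rank $28+136=164$, so (\ref{ranks}) gives $\varepsilon=1$. Finally, $g$ fixes $\omega$ and $v$.
\end{proof}

Choose $x\in\wt V$ with $r(x)=1$. Then $\eta+\theta(x)=c_1(\mathcal{E}_x)\in V$. Hence $\eta$ lies in $V^*$, it generates $V^*/V$, and $4(\eta,\eta)$ is odd. As $g$ fixes $v$, it acts trivially on $V^*/V$, and so
\[\kappa=g\eta-\eta\in\Lambda.\]
For $\alpha\in\Lambda$ the number $(\kappa,\alpha)=-2(\eta,\alpha)$ is even. On the other hand, $d_p(\kappa)=-2(\eta,\ell_p)$ is odd, because $\ell_p\equiv2\eta$ modulo $V$. By (\ref{c2}) and Lemma \ref{equivariant},
\begin{equation}\label{relation}
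(1+g)\,c_2(\mathcal{E}_\alpha)=\alpha^2+\alpha\kappa\qquad(\alpha\in\Lambda).
\end{equation}

\begin{prop}\label{tate4}
We have $\Hm(H^4(M))=0$ and $\dim\Hp(H^4(M))=43$.
\end{prop}

\begin{proof}
By (\ref{seq4}), the modules $H^4(M)$ and $H^4(Y)$ have the same Tate cohomology. In this proof we tensor all modules with $\Z_{(2)}$, which does not change it.

By (i), (iii) and Lemma \ref{equivariant}, the map $x\mapsto c_2(\mathcal{E}_x)$ induces a $G$-equivariant isomorphism $V^*=\wt V/\Z v\to Q$. By Lemma \ref{modules}(2), we get $\Hp(Q)=0$ and $\dim\Hm(Q)=9$. The same lemma shows that $\Sym^2V$ is the sum of a free $\Z_{(2)}[G]$-module and a trivial module of rank $45+7$. The summand of rank $45$ is $\Sym^2(\Z_-^9)$, so the product map $\Sym^2\Hm(V)\to\Hp(\Sym^2V)$ is injective. We obtain an exact sequence
\[0\to\Hm(H^4(Y))\to\F_2^9\to\Hp(\Sym^2V)\to\Hp(H^4(Y))\to0,\]
in which $\Hp(\Sym^2V)$ has dimension $52$. It suffices to find $9$ independent elements in the kernel of the last map.

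The map $\alpha\mapsto\alpha^2+\alpha\kappa$ from $\Hm(V)$ to $\Sym^2\Hm(V)$ is linear with kernel $\{0,\kappa\}$. So (\ref{relation}) provides $8$ independent elements.

To find a ninth, we first show that $2\mu$ is a unit of $\Z_{(2)}$. By (\ref{c2}) and (iii), the class $c_2(\mathcal{E}_v)=6\eta^2-\mu\omega$ lies in $\Sym^2V$. Applying the integral linear form $ab\mapsto(a,\eta)(b,\eta)$, we find that $(\eta,\eta)\big(6(\eta,\eta)-\mu\big)\in\Z_{(2)}$. Since $4(\eta,\eta)$ is odd, $2\mu\equiv12(\eta,\eta)$ modulo $8$, which is a unit.

Since $\Hp(\wt V)=0$, there is $x\in\wt V$ with $x+gx=v$. Then $r(x)=2$, and
\[R:=(1+g)\,c_2(\mathcal{E}_x)=(1+g)w-\mu\omega,\qquad w=\tfrac12\theta(x)^2+\theta(x)\eta+\eta^2.\]
By (iii), $R\in\Sym^2V$. As $\det\Lambda=2^8$ is not divisible by $2^{16}$, there are $\gamma,\gamma'\in\Lambda$ with $(\gamma,\gamma')$ odd. The linear form
\[\phi(ab)=(a,\gamma)(b,\gamma')+(a,\gamma')(b,\gamma)\]
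on $\Sym^2V$ is integral and $G$-invariant, so it induces a map $\Hp(\Sym^2V)\to\F_2$. This map kills the classes $\alpha^2+\alpha\kappa$, because $(\kappa,\gamma)$ and $(\kappa,\gamma')$ are even. On the other hand, $\phi(w)$ is an integer, because $\theta(x),\eta\in V^*$. Hence $\phi(R)=2\phi(w)-2\mu(\gamma,\gamma')$ is a unit, and $R$ is the ninth element.
\end{proof}

\subsection{Restriction to the fixed locus}
For $s\in\Sym^2\Lambda$ and $p\in B[2]$, define $s(p)\in\Z$ by $(\alpha\alpha')(p)=d_p(\alpha)d_p(\alpha')$ and linearity. Let $j_p\colon I_p\to M$ be the inclusion, and set
\[z(s)=s+\sum_ps(p)\,j_{p*}h_1\in H^4(M).\]
By (\ref{tau}) we have $\tau^*s=s+\sum_ps(p)j_{p*}(h_1-h_2)$, so $z(s)$ is invariant. By (\ref{restrict}) we have $s|_\Delta=-\frac12\sum_ps(p)\Pi_p$, while $j_{p*}h_1$ restricts to $\Pi_p$. Therefore $z(s)|_\Delta=\frac12\sum_ps(p)\Pi_p$, and for every $p$ and every flat $F$,
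\begin{equation}\label{numbers}
z(s)|_\Delta\cdot\Pi_p=-s(p),\qquad z(s)|_\Delta\cdot S_F=\frac12\sum_{p\in F}s(p).
\end{equation}

\begin{lem}\label{mod4}
Let $s\in\Sym^2\Lambda$ be such that $s(p)$ is even for all $p$. Then $\sum_{p\in F}s(p)\equiv0\pmod4$ for every flat $F$.
\end{lem}

\begin{proof}
By Lemma \ref{code}, the class of $s$ in $\Hp(H^4(Y))$ depends only on its image in $\Sym^2\Aff$. This image lies in the kernel of the multiplication map $\Sym^2\Aff\to\Quad$. The kernel has dimension $45-37=8$, and it is spanned by the elements $f\cdot f+f\cdot1$ with $f\in\Aff$. Since $\bar d(\kappa)=1$, these are the images of the norms (\ref{relation}). Thus $s$ is a norm in $H^4(Y)$, and by (\ref{seq4}) the class $z(s)$ is a norm in $H^4(M)$. So $z(s)|_\Delta$ is divisible by $2$, and we conclude by (\ref{numbers}).
\end{proof}

Let $\Lambda''\subset\Lambda'$ be the subgroup of those $\lambda$ for which there exists $s\in\Sym^2\Lambda$ with
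\begin{equation}\label{conditions}
s(p)\equiv d_p(\lambda)\ (\mathrm{mod}\ 2)\text{ for all }p,\qquad\sum_{p\in F}s(p)\equiv0\ (\mathrm{mod}\ 4)\text{ for all flats }F.
\end{equation}
The next lemma is the key computation.

\begin{lem}\label{key}
The quotient $\Lambda'/\Lambda''$ is an $\F_2$-vector space of dimension at least $6$.
\end{lem}

\begin{proof}
If $\lambda\in\Lambda$, then $s=\lambda^2$ satisfies (\ref{conditions}), because an affine function is nonzero at $0$, $8$ or $16$ points of a flat. So $\Lambda\subset\Lambda''$.

Let $\Gamma$ be the group of isometries of $\Lambda$ which fix $\bar\ell$. By Proposition \ref{coordinates}, it permutes the pairs $\pm\ell_p$. The resulting action on $B[2]$ preserves $\bar d(\Lambda)=\Aff$, hence it permutes the flats. Therefore $\Lambda''/\Lambda$ is a $\Gamma$-stable subspace of $\Lambda'/\Lambda$.

The space $\Lambda'/\Lambda$ is the hyperplane $\bar\ell^\perp$ of the quadratic space $\Lambda^*/\Lambda$. It has dimension $7$ and contains $\bar\ell$. The reflection in $\bar\ell$ acts trivially on $\bar\ell^\perp$ and does not belong to $\Omega_8^+(2)$. By (b) and Witt's theorem, $\Gamma$ has two orbits on $\bar\ell^\perp\setminus\{0,\bar\ell\}$: the $63$ singular vectors and the $63$ nonsingular ones. Each orbit spans $\bar\ell^\perp$, since $\Lambda^*/\Lambda$ has no totally singular or anisotropic subspace of dimension $6$. So a proper $\Gamma$-stable subspace is contained in $\{0,\bar\ell\}$, and it remains to show that $\Lambda''\neq\Lambda'$.

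We claim that $2e_0\in\Lambda'$ does not belong to $\Lambda''$. Put
\[f_t=d_p(2e_t)=(-1)^{\xi\cdot t}q(t+y).\]
Let $a_1,\dots,a_4$ be the standard basis of $\F_2^4$, and set
\[\alpha_i=2e_0+2e_{a_i}\in\Lambda,\qquad s=\alpha_1\alpha_2+\alpha_3\alpha_4.\]
The functions $\bar d(\alpha_i)$ are $y_2,y_1,y_4,y_3$, so $s(p)\equiv q(y)=d_p(2e_0)$ modulo $2$. By Lemma \ref{mod4}, it is enough to find one flat $F$ with $\sum_{p\in F}s(p)\equiv2\pmod4$.

Take $F=\{(y,\xi):\xi=(y_2,0,0,0)\}$, which is a flat by Lemma \ref{code}. Then $\sum_Ff_0^2=6$. For $\delta=t+t'\neq0$, exactly two values of $y$ satisfy $q(t+y)=q(t'+y)=1$, and they differ by $\delta$. Each contributes $(-1)^{y_2\delta_1}$ to $\sum_Ff_tf_{t'}$, so
\[\sum_Ff_tf_{t'}=\pm\big(1+(-1)^{\delta_1\delta_2}\big).\]
Expanding the products, we find modulo $4$
\begin{align*}
\sum_F(f_0+f_{a_1})(f_0+f_{a_2})&\equiv6+2+2+0\equiv2,\\
\sum_F(f_0+f_{a_3})(f_0+f_{a_4})&\equiv6+2+2+2\equiv0.
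\end{align*}
Hence $\sum_{p\in F}s(p)\equiv2\pmod4$, as required.
\end{proof}

\begin{prop}\label{degree4}
The map $r^4\colon\Hp(H^4(M,\F_2))\to H^4(\Delta,\F_2)$ is injective.
\end{prop}

\begin{proof}
By Proposition \ref{tate4}, the source has dimension $43$. We show that the image has dimension at least $43$.

Let $Z\subset\operatorname{im}r^4$ be the subspace formed by the reductions of the classes $z(s)|_\Delta$. By (\ref{numbers}) and Lemma \ref{code}, intersection with the $\Pi_p$ maps $Z$ onto $\Quad$. So $\dim Z\geq37$.

For $\beta\in V$, the invariant class $\beta\cdot\tau^*\beta$ restricts to $(\beta|_\Delta)^2$. We obtain a homomorphism
\[\psi\colon V\to(\operatorname{im}r^4)/Z,\qquad\beta\mapsto(\beta|_\Delta)^2.\]
Suppose that $\psi(\beta)=0$, so that $(\beta|_\Delta)^2\equiv z(s)|_\Delta$ modulo $2$ for some $s$. Intersecting with $\Pi_p$ gives $s(p)\equiv d_p(\beta)^2\equiv d_p(\beta)$ modulo $2$. Evaluating on $S_F$ and using Lemma \ref{kummer}(2) and (\ref{numbers}) gives $\sum_{p\in F}s(p)\equiv0$ modulo $4$. Thus the orthogonal projection of $\beta$ to $\Lambda'$ lies in $\Lambda''$.

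By Lemma \ref{modules}(3), the image of $\psi$ therefore surjects onto $\Lambda'/\Lambda''$. It has dimension at least $6$ by Lemma \ref{key}, and so $\dim\operatorname{im}r^4\geq37+6$.
\end{proof}

\section{Proof of Theorem \ref{main} and Corollary \ref{cor}}\label{sec-proof}

\begin{proof}[Proof of Theorem \ref{main}]
All manifolds of OG6-type are diffeomorphic, so we may assume that $X$ is the variety of Section \ref{sec-mrs}. By Theorem \ref{mrs}(4), the group $H^*(X)$ is a direct summand of $H^*(N)$. It suffices to show that $H^*(N)$ is torsion-free.

The varieties $M$ and $\Delta$ have torsion-free cohomology concentrated in even degrees, hence so does $W=\operatorname{Bl}_\Delta M$. Since $H^*(N,\Z[1/2])$ is a direct summand of $H^*(W,\Z[1/2])$, the group $H^*(N)$ has no odd torsion.

The map $r^0$ is clearly injective, and $r^2$ and $r^4$ are injective by Propositions \ref{degree2} and \ref{degree4}. By Proposition \ref{criterion}, we have $H^i(N,\F_2)=0$ for $i=1,3,5$. By Poincar\'e duality, the same holds for $i=7,9,11$. Any $2$-torsion in $H^i(N)$ would make both $H^{i-1}(N,\F_2)$ and $H^i(N,\F_2)$ nonzero, so there is none. The ranks are given by Theorem \ref{mrs}.
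\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{main}, the Atiyah--Hirzebruch spectral sequences for the complex $K$-theory and the complex cobordism of $X$ are concentrated in even total degrees and have torsion-free terms. They degenerate, which gives (1) and (2). If $X$ is projective, then $\Br(X)$ is an extension of the torsion subgroup of $H^3(X)$ by $(\Q/\Z)^{b_2(X)-\rho}$. This gives (3).
\end{proof}

\end{document}
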